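\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}
\usepackage{amsthm}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}

\begin{document}

\title{Arithmetic Spacetime Discreteness via Composite Microscopic Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether a Lorentz-invariant limit on length measurement obliges spacetime to be discrete is a basic question in quantum gravity. Ma and Ma recently argued, from a doubling rule for microscopic lengths, for equidistant outcomes and finite-length renormalization-group fixed points. In this Letter, we prove a theorem of this kind and determine the whole flow. Take any set of events of positive density in Minkowski space of dimension $D\ge3$, and let $\ell_k$ be the minimal proper length of a nonzero sum of $k$ displacements between them. Either $\ell_k$ vanishes at some finite $k$, or the squared intervals form, in a common unit, a discrete set of algebraic integers in a number field of degree $n$, and $\ell_k\asymp k^{1-n}$. The scaling exponent is therefore an integer. A finite-length fixed point forces equidistant squared intervals and $D\le4$, and an explicit inequality at a single order suffices to detect it. We also classify, up to finite covering, the sets whose minimal length survives just one composition. No lattice, periodicity, symmetry, or scaling ansatz is assumed.
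\end{abstract}

\maketitle

\section{Introduction}
Arguments that combine quantum mechanics with gravity suggest that proper lengths cannot be resolved below a finite scale \cite{Mead,Garay}. It is less clear what such a limit implies for the set of events itself. Proposals for a discrete spacetime usually begin by choosing a structure, such as noncommuting coordinates, an integral lattice, a causal set, or a spacetime quasicrystal \cite{Snyder,Schild,BLMS,BM}. Ma and Ma proposed instead that discreteness should follow from the consistency of measurement, and argued for equidistant outcomes and for finite-length fixed points of a geometric renormalization-group (RG) flow \cite{Ma,Ma2}. Their argument treats one coordinate at a time and relies on particular scaling functions. In this Letter, we show that finite resolution forces a discrete interval spectrum for an arbitrary set of events of positive density, provided that it persists when measurements are composed.

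We keep the postulate that all inertial observers share one reference length, and replace the doubling of a single outcome by the addition of any two. Repeated addition defines a geometric RG flow, which we solve. Its discrete phases are labeled by number fields. The equidistant phase is the case of degree one, and it exists only in three and four dimensions.

The closest rigorous results presuppose the structure of the set. For a lattice, Margulis's proof of the Oppenheim conjecture shows that a gap in the interval spectrum makes the metric proportional to a rational form \cite{Margulis,DM}. For cut-and-project sets, Sargent gave a sufficient condition for a dense spectrum, studied the relevant orbit closures, and exhibited a gap over $\Q(\sqrt2)$ \cite{Sargent}. The passage from a quasicrystal to an orbit of lattices is due to Marklof and Str\"ombergsson \cite{MS}, and number fields also appear in the classification of Ref.~\cite{RSW}. We combine this dynamical method with the additive theory of Meyer and Lagarias \cite{Meyer,Lagarias,Konieczny}. The new results are the classification for arbitrary sets, the solution of the flow with its integer exponent, and the finite-order criterion.

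The main text states the results and their physical content. Appendices A--C contain the proofs.

Throughout, $V=\R^D$ with $D\ge3$, and $Q(v)=-v_0^2+v_1^2+\dots+v_{D-1}^2$ has bilinear form $B$. We write $G$ for the connected Lorentz group and $\|\cdot\|$ for a Euclidean norm.

\section{Micro-measurement}
In Ref.~\cite{Ma}, a displacement is recorded as $dx^\alpha=L^\alpha dx_0$, where $L^\alpha$ is a Lorentz vector and $dx_0$ is common to all observers. Discreteness is attributed to the step rule $\bar L=2L$. For one component, put $f(X)=\zeta(X)X$ and $L=f-X_0$, with $\zeta$ the rescaling factor and $X_0$ the reference scale. The rule then reads
\begin{equation}
f(f(X))=2f(X)-X_0 .
\label{eq:doubling}
\end{equation}

This equation cannot carry the conclusion by itself. It says only that $f(Y)=2Y-X_0$ on the range of $f$, and its solution $L=2(X-X_0)$ takes every real value. The finite-length fixed points of Ref.~\cite{Ma} come from the branches $f(Y)=Y\pm\sqrt{Y^2-X_0Y}$. For $X_0\ne0$ these agree with $2Y-X_0$ only at $Y=X_0$, so they do not solve Eq.~(\ref{eq:doubling}). Imposing a minimal length does not repair the argument: the set $|Q|\ge\ell^2$ is Lorentz invariant and closed under doubling, yet it is a continuum.

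The missing requirement is consistency between different outcomes. Let $S\subset V$ be any set of events. We assume only that its upper Banach density
\begin{equation}
\rho=\limsup_{R\to\infty}\ \sup_{a\in V}\frac{\#\,[S\cap(a+[0,R)^D)]}{R^D}
\end{equation}
is positive. The elementary outcomes form the difference set $\Delta=S-S$, and the outcomes of $k$ concatenated measurements form
\begin{equation}
\Delta_k=\underbrace{\Delta+\dots+\Delta}_{k},\qquad M=\bigcup_{k\ge1}\Delta_k .
\end{equation}
The sets $\Delta_k$ increase with $k$, and $M$ is a group.

Since $\inf_{g\in G}\|gv\|=|Q(v)|^{1/2}$, all observers find every nonzero outcome in $\Delta_k$ to have length at least $\ell$ precisely when $\ell\le\ell_k$, where
\begin{equation}
\ell_k=\inf\{\,|Q(v)|^{1/2}: 0\neq v\in\Delta_k\}.
\end{equation}
We call the measurement \emph{consistent} if $\ell_k>0$ for every $k$. No rate is prescribed, so $\ell_k$ may a priori tend to zero arbitrarily fast. The RG step is $\Delta_k\to\Delta_k+\Delta_k$, which contains $L\to2L$ as its diagonal part.

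\section{Composite measurement}
Let $K\subset\R$ be a number field of degree $n$, with ring of integers $\OK$. For $z\in K^m$, let $z^*\in\R^{(n-1)m}$ collect the images of $z$ under the other embeddings of $K$, taking one from each complex-conjugate pair. A quadratic form $q$ over $K$ is \emph{anisotropic} if $q(z)\ne0$ for every nonzero $z\in K^m$.

\begin{theorem}\label{thm:flow}
Let $\rho>0$, and let $\ell_k>0$ for every $k$. There are a number field $K\subset\R$ of degree $n$, a basis of $V$, and constants $\ell_0,c,C>0$ with the following properties.

(i) $M$ has finite index in $\OK^D$, and $Q=\ell_0^2q$, where $q$ is anisotropic with coefficients in $\OK$.

(ii) The closed convex hull $\cC$ of $\Delta^*$ is a compact neighborhood of $0$. With $\Lambda(t)=\{z\in M:z^*\in t\cC\}$,
\begin{equation}
\Lambda(k-c)\subset\Delta_k\subset\Lambda(k)\qquad(k>c).
\label{eq:flow}
\end{equation}

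(iii) Distinct values in $Q(\Delta_k)$ differ by at least $C^{-2}k^{2-2n}$, and
\begin{equation}
C^{-1}k^{1-n}\le\ell_k\le Ck^{1-n}.
\label{eq:law}
\end{equation}

Conversely, every such anisotropic $q$ of Lorentzian signature arises from a consistent set of positive density.
\end{theorem}

Equation~(\ref{eq:flow}) solves the flow up to a bounded shift of $k$. The microscopic details of $S$ survive only through the group $M$ and the convex body $\cC$. The spectrum of squared intervals is discrete at every order, and the scaling exponent is quantized,
\begin{equation}
-\lim_{k\to\infty}\frac{\ln\ell_k}{\ln k}=n-1 .
\end{equation}

For $n=1$ there are no conjugates, and $\Delta_k=M$ for all $k>c$. The flow reaches a finite-length fixed point in finitely many steps, and
\begin{equation}
Q(M)\subset\ell_0^2\,\Z .
\end{equation}
The squared intervals thus lie on an equidistant ladder, although not every rung need be occupied. By Eq.~(\ref{eq:law}), this follows already if $k\ell_k$ is unbounded. An indefinite rational form in five or more variables has a nontrivial rational zero \cite{Serre}, so this phase requires $D\le4$. It is realized for $D=4$ by
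\begin{equation}
q=\sum_{i=1}^3\Big(z_i+\frac{z_0}{2}\Big)^2-\frac74z_0^2,\qquad z\in\Z^4 .
\label{eq:example}
\end{equation}
This form is integer valued, and it is anisotropic because $7z_0^2$ is not a sum of three squares for $z_0\neq0$. Setting $z_3=0$ gives an example for $D=3$.

Every degree $n\ge2$ occurs in every dimension. Take $K$ totally real, and take $\alpha\in\OK$ positive with a negative conjugate. Then $q=-\alpha z_0^2+\sum_iz_i^2$ has a definite conjugate and is anisotropic. The possible exponents are therefore exactly $0,1,2,\dots$ for $D=3,4$, and exactly $1,2,\dots$ for $D\ge5$.

For $n=2$ the flow has a limit cycle. A suitable power $u$ of the fundamental unit preserves $M$ and satisfies $u=1/\lambda$, $u^*=\lambda>1$. Let $\mu(t)$ be the minimal proper length in $\Lambda(t)\setminus\{0\}$. Since $u\Lambda(t)=\Lambda(\lambda t)$,
\begin{equation}
\mu(\lambda t)=\mu(t)/\lambda,\qquad \mu(k)\le\ell_k\le\mu(k-c).
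\end{equation}
The spectrum is discrete, so $\mu$ is a step function. Hence $t\mu(t)$ is a nonconstant periodic function of $\ln t$.

Exactly null separations can also be admitted. Define $\ell_k$ using non-null vectors only, and assume in addition that $0$ is isolated in $\Delta_2$. The same proof gives (i)--(iii) without anisotropy, and hence without the restriction $D\le4$ at the fixed point.

\section{Finite-order measurement}
Only finitely many measurements can be composed in practice. A single composition already forces an arithmetic structure, but that structure may involve hidden dimensions.

\begin{theorem}\label{thm:two}
Let $\rho>0$ and $\ell_2>0$. There are a number field $K\subset\R$, an anisotropic form $q$ in $m\ge D$ variables with coefficients in $\OK$, and an isometric embedding $V\subset(\R^m,\ell_0^2q)$ with the following property. For every $\epsilon>0$, finitely many translates of
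\begin{equation}
S_\epsilon=\{Pz: z\in\OK^m,\ \|z-Pz\|\le\epsilon,\ \|z^*\|\le\epsilon\}
\end{equation}
cover $S$, where $P$ is the $q$-orthogonal projection onto $V$. Conversely, for any such data and any $k$, the set $S_\epsilon$ has $\rho>0$ and $\ell_k>0$ once $\epsilon$ is small enough.
\end{theorem}

For $m>D$, the quantized interval is that of the larger space,
\begin{equation}
Q(Pz)=\ell_0^2\,[\,q(z)-q(z-Pz)\,],
\label{eq:band}
\end{equation}
and the second term can broaden a level into a band.

Such bands do occur. Take $K=\Q(\sqrt2)$ and $q=-\sqrt2z_0^2+z_1^2+\dots+z_D^2$, and use the definite conjugate of $q$ to define $\|z^*\|$. Let $V=e^\perp$ with $q(e)=1$, and set $\ell_0=1$. The automorphisms of $q$ over $\OK$ preserve $\|z^*\|$ and form a lattice $\Gamma$ in $O(D,1)$. By Moore's ergodicity theorem, $\Gamma e$ is dense in $\{q=1\}$ for almost every $e$ \cite{Morris}. Fix $z\ne0$ with $\|z^*\|\le\epsilon$. Then
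\[
Q(P\gamma z)=q(z)-q(z,\gamma^{-1}e)^2,\qquad\gamma\in\Gamma,
\]
shows that $Q(S_\epsilon)$ is dense in an interval.

A minimal length at any prescribed finite order is therefore compatible with a continuous band of intervals. This possibility disappears when the events are dense enough relative to that length.

\begin{theorem}\label{thm:test}
Let $\rho>0$, and let $\omega_D$ be the volume of the unit ball in $\R^D$. If
\begin{equation}
\rho\,\ell_k^D>\frac{2^{D+1}}{\omega_D\,k}
\label{eq:test}
\end{equation}
for one $k\ge2$, then the measurement is consistent at all orders and $n=1$. In particular, $S$ lies in a translate of a lattice, its squared intervals are integer multiples of one unit, and $D\le4$.
\end{theorem}

For $D=4$, the right side of Eq.~(\ref{eq:test}) is $64/(\pi^2k)$. The lattice~(\ref{eq:example}) has $\rho\ell_k^4=2/\sqrt7$ and satisfies the criterion at $k=9$. Every finite-length fixed point satisfies it at some order.

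The condition $\ell_2>0$ in Theorem~\ref{thm:two} cannot be weakened to $\ell_1>0$. Cut growing patches from a relatively dense consistent set, and dilate them by distinct factors $\lambda_j\in[1,2]$. Place them so far apart along a spatial axis that $Q\ge1$ between different patches. The union has $\rho>0$ and $\ell_1>0$. Its difference set contains infinitely many bounded vectors $\lambda_jv$, which is impossible for a finite union of translates of $S_\epsilon$.

\section{Covariance and rigidity}
The quantities $\rho$ and $\ell_k$ are unchanged by Poincar\'e transformations of $S$. The field $K$ of Theorem~\ref{thm:flow} is also observer independent, because it is generated by the ratios $Q(v)/Q(v')$ with $v,v'\in M\setminus\{0\}$. Indeed, these ratios lie in $K$ and include the square of every nonzero element of $K$. On a curved spacetime, the theorems apply to microscopic outcomes in each tangent space, and $K$ does not depend on the coordinates or the orthonormal frame.

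We do not assume that $S$ itself is Lorentz invariant, which no countable set with two or more points can be. At the fixed point, however, anisotropy implies that the Lorentz symmetries of $M$ form a cocompact subgroup of $G$ \cite{Morris}. Every inertial frame is then within a bounded boost of a frame equivalent to any given one.

Up to Lorentz transformations and a change of scale, Theorem~\ref{thm:flow} allows only countably many groups $M$. The discrete phases are therefore rigid: a generic linear deformation makes some ratio of intervals transcendental and sends some $\ell_k$ to zero. This differs from the picture of Ref.~\cite{Ma}, where the continuum is the unstable limit.

The rigidity requires $D\ge3$. For distinct badly approximable numbers $\theta,\theta'$, the form $(a+b\theta)(a+b\theta')$ is bounded away from zero on $\Z^2\setminus\{0\}$, even when $\theta$ is transcendental.

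\section{Conclusion}
In conclusion, a Lorentz-invariant minimal length that persists under composition forces the squared intervals of any positive-density set of events to be discrete algebraic integers in a common unit. The resolution scales as $k^{1-n}$, where $n$ is the degree of the field that they generate. Equidistant outcomes and a finite-length fixed point occur exactly for $n=1$, require at most four spacetime dimensions, and can be certified at one finite order. The results are kinematical. They take finite resolution as an input, and they leave open the classification of sets that satisfy only $\ell_1>0$.

\section{Appendix A: Additive structure}
This Appendix assumes only that $\rho>0$ and that $0$ is isolated in $\Delta_2$. The latter holds if $\ell_2>0$, since $|Q(v)|\le\|v\|^2$. Lemma~\ref{lem:add} refines the Meyer--Lagarias embedding \cite{Meyer,Lagarias}; see Ref.~\cite{Konieczny} for a related approach through sumsets.

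We use a standard fact about cut-and-project sets \cite{Meyer,MS}. Let $\cL$ be a lattice in $V\oplus W$, and let $\Omega\subset W$ be open and meet the projection of $\cL$. Then $\{x:(x,y)\in\cL,\ y\in\Omega\}$ is relatively dense.

\begin{lemma}\label{lem:add}
Every $\Delta_k$ is uniformly discrete, and $M$ has finite rank $N$. There are a real vector space $W$ and a homomorphism $z\mapsto z^*$ from $M$ to $W$ whose graph is a lattice in $V\oplus W$. For this map, statement (ii) of Theorem~\ref{thm:flow} holds.
\end{lemma}

\begin{proof}
Since $\Delta_2=\Delta-\Delta$, both $\Delta$ and $S$ are $r$-separated for some $r>0$. Suppose that the mutual differences of $t_1,\dots,t_j\in V$ are at distance at least $r$ from $\Delta$. Then $\bigcup_i(S+t_i)$ is $r$-separated and has density at least $j\rho$, so $j$ is bounded. A maximal family shows that every point of $V$ is within a fixed distance $R_0$ of $\Delta$.

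The Pl\"unnecke--Ruzsa inequality states that $|X+Y|\le\kappa|X|$ implies $|iY-jY|\le\kappa^{i+j}|X|$ for finite sets, where $iY$ is the $i$-fold sumset \cite{TV}. Let $F\subset\Delta_k$ be finite with diameter less than $r$, and choose a finite $A\subset S$ with $F\subset kA-kA$. For some $R>\max(1,\operatorname{diam}A)$, choose $X\subset S$ in a cube of side $R$ with $|X|\ge\rho R^D/2$. Put $A'=A\cup X$.

The set $X-A'$ is a union of two subsets of $\Delta$ of diameter $O(R)$. Hence $|X-A'|\le\kappa|X|$, with $\kappa$ independent of $F$, and
\[
|X||F|=|X+F|\le|(k+1)A'-kA'|\le\kappa^{2k+1}|X|.
\]
Thus every $\Delta_k$ is locally finite. It is uniformly discrete because $\Delta_k-\Delta_k=\Delta_{2k}$.

Choose $p(v)\in\Delta$ within $R_0$ of $v$, with $p(v)=v$ on $\Delta$. Following a segment in unit steps shows that the finitely many elements of $\Delta_2$ of norm at most $2R_0+1$ generate $M$. So $M\cong\Z^N$ is a lattice in $E=M\otimes\R$. Let $\pi:E\to V$ be the natural map, and put $W=\ker\pi$.

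Regard $p$ as a map into $E$. It is locally bounded, and $p(v+v')-p(v)-p(v')$ takes finitely many values, since it lies in a bounded part of $\Delta_3$. Therefore $\iota(v)=\lim_j2^{-j}p(2^jv)$ exists, is additive, and stays within a bounded distance of $p$. It is locally bounded, hence linear, and $\pi\iota$ is the identity. Identify $V$ with $\iota V$, and let $z^*$ be the $W$-component of $z$. Then $\Delta^*$ is bounded, symmetric, and spans $W$. So $\cC$ is a compact neighborhood of $0$, and clearly $\Delta_k\subset\Lambda(k)$.

For $z\in\Lambda(t)$, both components of $z-p(z)$ are bounded in terms of $t$, so this vector lies in a finite subset of $M$. Thus each $\Lambda(t)$ lies in some $\Delta_k$.

Now let $z\in\Lambda(j)$ with $j\ge1$ an integer, and put $d=\dim W$. By Carath\'eodory's theorem, $z^*/j$ is within $1/j$ of a convex combination $\sum_{i=0}^dt_ip_i^*$ with $p_i\in\Delta$. The vector $z'=\sum_i\lfloor jt_i\rfloor p_i$ lies in $\Delta_j$, and $(z-z')^*$ is bounded independently of $z$ and $j$. Hence $z-z'\in\Delta_c$ for a fixed integer $c$, which proves Eq.~(\ref{eq:flow}).
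\end{proof}

\begin{lemma}\label{lem:bohr}
There are a lattice $\cL\subset V\oplus W'$ with dense projection to $W'$ and an open neighborhood $\Omega$ of $0$ in $W'$ such that every $(x,y)\in\cL$ has $x\in M$, and has $x\in\Delta_2$ if $y\in\Omega$.
\end{lemma}

\begin{proof}
We use the Bogolyubov--F{\o}lner theorem \cite{Folner,TV}. If $A\subset\Z^D$ has positive upper Banach density, then $2A-2A$ contains all $a$ on which a certain finite family of characters is sufficiently close to $1$.

Choose $\eta>0$ such that $\Lambda(1)-\Delta_2\subset\Delta_{c+3}$ has no nonzero vector of norm less than $\eta$. Round $S$ to a subset $A$ of a fine grid, moving each point by less than $\min(r/2,\eta/5)$. Apply the theorem to $A$, and add the characters that measure distance to the grid. This gives a linear map $\xi:V\to\R^s$ and $\delta>0$ such that every $v$ with $\operatorname{dist}(\xi v,\Z^s)<\delta$ is within $\eta/5$ of $2A-2A$. Such a $v$ is at distance less than $\eta$ from $\Delta_2$. If it also lies in $\Lambda(1)$, it therefore lies in $\Delta_2$.

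The lattice $\{(z,z^*,\xi z-a):z\in M,\ a\in\Z^s\}$ has all the required properties except possibly density. The closure of its projection to $W\oplus\R^s$ is $W'\oplus\Z^b$, where $W'$ is a subspace of codimension $b$. Its intersection with $V\oplus W'$ is the required lattice.
\end{proof}

\section{Appendix B: Lorentz orbits}
Let $\cL$ be a lattice in $E=V\oplus W$, and let $G$ act trivially on $W$. The word \emph{rational} refers to $\cL$. Let $\fh$ be the smallest rational Lie subalgebra of $\mathfrak{gl}(E)$ containing the Lorentz algebra $\fg$, and let $H$ be its connected group. Since $[\fh,\fh]$ is rational and contains $\fg$, we have $[\fh,\fh]=\fh$.

For $D\ge3$, the group $G$ is generated by unipotent one-parameter subgroups. By the theorems of Ratner \cite{Ratner} and Shah \cite[Prop.~3.2]{Shah}, the closure of $G\cL$ in the space of lattices is the orbit of $\cL$ under the identity component of the real points of the smallest algebraic $\Q$-group containing $G$. In particular, it contains $H\cL$.

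For open $\Omega\subset W$, let $\Sigma(\Omega)$ be the closure of $\{Q(x):(x,y)\in\cL,\ y\in\Omega\}$. Since $G$ preserves both $Q(x)$ and $y$, it follows as in Ref.~\cite{Sargent} that
\begin{equation}
(x,y)\in H\cL,\ \ y\in\Omega\quad\Longrightarrow\quad Q(x)\in\Sigma(\Omega).
\label{eq:ratner}
\end{equation}

As a $\fg$-module,
\[
\mathfrak{gl}(E)=\fg\oplus\mathfrak p\oplus\mathfrak t\oplus\mathfrak c .
\]
Here $\mathfrak p$ is the irreducible module of traceless $B$-symmetric operators on $V$. The summand $\mathfrak t$ consists of the off-diagonal blocks, and $\mathfrak c=\R\,\mathrm{id}_V\oplus\mathfrak{gl}(W)$. For $v\in V$, $w\in W$, and $\phi$ in the dual space $W^\vee$, put
\begin{align}
N_v(x,y)&=(B(v,x)v,\ 0),\\
T_{v,w,\phi}(x,y)&=(\phi(y)v,\ -B(v,x)w).
\end{align}
The second formula identifies $\mathfrak t$ with $V\otimes(W\oplus W^\vee)$.

The modules $\mathfrak p$, $V$, and $\R$ are inequivalent and absolutely irreducible. Since $\fh\supset\fg$, it is the sum of its intersections with the four summands. Moreover, $\fh\cap\mathfrak t=V\otimes U$ for a subspace $U\subset W\oplus W^\vee$.

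Let $v$ be null, and put $\tau=B(v,x)$. For $x\ne0$, the number $\tau$ can be given any real value. We have $N_v\in\mathfrak p$, and $e^{tN_v}$ fixes $y$ and sends $Q(x)$ to $Q(x)+2t\tau^2$. By Eq.~(\ref{eq:ratner}), if $\Sigma(\Omega)\ne\R$ for some neighborhood $\Omega$ of $0$, then
\begin{equation}
\fh\cap\mathfrak p=0 .
\label{eq:nop}
\end{equation}
For the same $v$, the operator $T=T_{v,w,\phi}$ satisfies $T^3=0$, and $e^T$ acts by
\begin{equation}
\begin{aligned}
Q(x)&\mapsto Q(x)+2\tau\phi(y)-\tau^2\phi(w),\\
y&\mapsto y-\tau w .
\end{aligned}
\label{eq:shear}
\end{equation}

Let $J$ be the Jacobson radical of the unital associative algebra generated by $\fh$. It is the kernel of the trace form, so it is rational. Hence $JE$ is a proper rational submodule with semisimple quotient. Likewise, the socle $\{z:Jz=0\}$, which is the sum of all simple submodules, is rational and nonzero.

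The next lemma produces the number field. It holds for any rational Lie algebra $\fh\supset\fg$.

\begin{lemma}\label{lem:field}
Let $E=E_1\oplus E_2$ as $\fh$-modules, with $E_2\subset W$. Let $E_1\supset V$ be simple, with an invariant symmetric form $B_1$ extending $B$. Assume either that (a) $E_2$ contains no nonzero rational vector, or that (b) no proper rational subspace contains $V$.

Then there are a number field $K\subset\R$ and coordinates $E_1=\R^m$, $E_2=\R^{(n-1)m}$ in which $\cL$ has finite index in $\{(z,z^*):z\in\OK^m\}$. In these coordinates $B_1(z,z)=\ell_0^2q(z)$, where $q$ is nondegenerate with coefficients in $\OK$.
\end{lemma}

\begin{proof}
An endomorphism $a$ commuting with $\fh$ acts on $V$ as a real scalar $\chi(a)$, by Schur's lemma. It acts as the same scalar on $E_1$, which $V$ generates. It preserves $E_2$, since $E_2$ has no quotient isomorphic to $E_1$.

If $a$ is rational and $\chi(a)=0$, then $aE\subset E_2$ and $\ker a\supset V$ are rational subspaces. Either assumption gives $a=0$. Thus $\chi$ identifies the rational commutant of $\fh$ with a finite-dimensional $\Q$-subalgebra of $\R$, which is a number field $K$. Consequently $\Q\cL\cong K^m$ for some $m$.

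The projector $\Pi$ onto $E_1$ along $E_2$ belongs to the real commutant $K\otimes\R$ and satisfies $a\Pi=\chi(a)\Pi$. It is therefore the idempotent of the given embedding $K\subset\R$. This identifies $E_1$ with $\R^m$, and $E_2$ with the space of the other conjugates.

The rational elements of $\fh$ are $K$-linear, so the invariant symmetric forms on $E_1$ solve linear equations over $K$. Each such form restricts to a multiple of $B$ on $V$ and makes $V$ orthogonal to $E_1\cap W$. If the multiple is zero, its radical contains $V$, and the form vanishes by simplicity. The solutions thus form a line defined over $K$, spanned by $B_1$. Simplicity also makes $B_1$ nondegenerate. Clearing denominators completes the proof.
\end{proof}

\section{Appendix C: Arithmetic classification}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Take for $\cL$ the lattice of Lemma~\ref{lem:add}, which also gives (ii). Each $\Lambda(t)$ lies in some $\Delta_k$. Hence $\Sigma(\Omega)$ contains no neighborhood of $0$ for any bounded $\Omega$, and Eq.~(\ref{eq:nop}) holds.

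Suppose that $(w,\phi)\in U$ with $\phi\ne0$. Every nonempty open cone contains a lattice point. We may therefore choose $(x,y)\in\cL$ with $x\ne0$ and $\phi(y)\ne0$, and with $Q(x)\phi(w)>0$ if $\phi(w)\ne0$. The polynomial in Eq.~(\ref{eq:shear}) then has a simple real root $\tau$. Near this root its values fill a neighborhood of $0$, while $y-\tau w$ stays bounded. This contradicts Eq.~(\ref{eq:ratner}). So $\phi=0$ throughout $U$, and $W$ is an $\fh$-submodule.

The projection $\cL\to V$ is injective, so $W$ contains no nonzero rational vector. The socle is therefore not contained in $W$. Some simple submodule is thus a complement to $W$, and the only $\fg$-invariant complement is $V$.

By Eq.~(\ref{eq:nop}), $\fh$ acts on $V$ through $\fg\oplus\R\,\mathrm{id}_V$. Since $\fh=[\fh,\fh]$, it acts through $\fg$ and preserves $B$. Lemma~\ref{lem:field}(a), with $E_1=V$ and $E_2=W$, now gives (i), apart from anisotropy. A nontrivial zero of $q$ in $K^D$ would have a nonzero multiple in $M$, and would make some $\ell_k$ vanish.

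For $z,z'\in\Delta_k$, the other $n-1$ conjugates of $\alpha=q(z)-q(z')\in\OK$ are $O(k^2)$. If $\alpha\ne0$, its field norm has modulus at least one, so
\begin{equation}
|\alpha|\ge C_1k^{2-2n}.
\label{eq:norm}
\end{equation}
This gives the level spacing and, with $z'=0$, the lower bound on $\ell_k$.

For the upper bound, fix a non-null $z_0$ with $\OK z_0\subset M$. For each $t\ge1$, Minkowski's theorem gives a nonzero $\alpha\in\OK$ with $\|\alpha^*\|\le t$ and $|\alpha|\le C_2t^{1-n}$. By (ii), $\alpha z_0\in\Delta_k$ for large $k$ when $t$ is a small fixed multiple of $k$. Since $Q(\alpha z_0)=\alpha^2Q(z_0)$, this proves (iii).

Conversely, given $q$, take $S=\{z\in\OK^D:\|z^*\|\le1\}$. This set is relatively dense. It generates $\OK^D$, because the conjugates $z^*$ are dense in $\R^{(n-1)D}$. Equation~(\ref{eq:norm}) and anisotropy give $\ell_k>0$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
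Take $\cL$ and $\Omega$ from Lemma~\ref{lem:bohr}, and write $W$ for $W'$. Then $\Sigma(\Omega)\ne\R$, so Eq.~(\ref{eq:nop}) holds.

\emph{The invariant form.} Suppose that $(0,\phi)\in U$ with $\phi\ne0$. Density gives $(x,y)\in\cL$ with $x\ne0$, $y\in\Omega$, and $\phi(y)\ne0$. Equations~(\ref{eq:ratner}) and (\ref{eq:shear}) then give $\Sigma(\Omega)=\R$, a contradiction. Hence $U=\{(w,\phi_w):w\in W_1\}$ is the graph of a linear map on a subspace $W_1\subset W$.

For null $v$, direct multiplication gives
\[
[T_{v,w,\phi},T_{v,w',\phi'}]=(\phi'(w)-\phi(w'))\,N_v .
\]
By Eq.~(\ref{eq:nop}), the form $b(w,w')=\phi_w(w')$ is symmetric on $W_1$. The space $E_1=V\oplus W_1$ and its form $B_1=B\oplus b$ are invariant under $\fg$ and $\fh\cap\mathfrak t$.

Write an element of $\fh\cap\mathfrak c$ as $\gamma\,\mathrm{id}_E+Z$ with $Z\in\mathfrak{gl}(W)$. The identity
\[
[Z,T_{v,w,\phi}]=T_{v,Zw,-\phi\circ Z}
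\]
shows that $Z$ preserves $W_1$ and is skew for $b$. Thus $\fh$ preserves $E_1$ and the line $\R B_1$. Since $\fh=[\fh,\fh]$, it preserves $B_1$ itself.

\emph{The number field.} No proper rational subspace contains $V$. Otherwise a nonzero rational functional would take discrete values on the dense projection of $\cL$ to $W$. In particular $V\not\subset JE$, and $\fg$-invariance gives $JE\subset W$.

Pass to the semisimple module $\bar E=E/JE$, with its image lattice $\bar\cL$. If $w'\in W_1\cap JE$, then
\[
T_{v,w,\phi_w}(0,w')=(b(w,w')v,0)\in JE\cap V=0 .
\]
So $B_1$ descends to the image $\bar E_1$ of $E_1$. This image is semisimple and generated by the irreducible $\fg$-module $V$, so it is simple. Any invariant complement $\bar E_2$ is annihilated by $\fg$. Lemma~\ref{lem:field}(b) now supplies $K$, $m$, and $q$. The point $(z,z^*)\in\bar\cL$ has $V$-component $Pz$ and remaining component $(z-Pz,z^*)$.

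\emph{The covering.} Shrinking $\Omega$ gives a relatively dense set $\Lambda_0\subset S_\epsilon\cap\Delta_2$. Every point of $\Delta$ differs from a point of $\Lambda_0$ by a bounded vector in $\Delta_3$. There are only finitely many such vectors. So finitely many translates of $S_\epsilon$ cover $\Delta$, and hence $S$.

\emph{Anisotropy.} A nonzero $(x,y)\in\cL$ either has $\|y\|$ bounded below, or has $0\neq x\in\Delta_2$ and hence $\|gx\|\ge\ell_2$ for all $g\in G$. By Mahler's criterion \cite{Morris}, the closure of $G\cL$ is compact. The lattices $h\bar\cL$ with $h\in H$ therefore have bounded covering radius. They also have constant covolume, since $\fh=[\fh,\fh]$, so their nonzero vectors are bounded away from $0$.

Suppose that $q$ has a nontrivial zero in $K^m$. By Minkowski's theorem, it has nonzero $K$-multiples $z$ in $\bar\cL$ with $z^*$ arbitrarily small. The spaces $\fg$ and $\fh\cap\mathfrak t\subset[\fg,\fh]$ annihilate $\bar E_2$ and generate $\mathfrak{so}(q)$ on $\bar E_1$. A boost in this algebra contracts the null vector $z$ arbitrarily and leaves $z^*$ fixed. This is a contradiction.

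\emph{The converse.} The set $S_\epsilon$ is relatively dense. Its nonzero outcomes of order $k$ have the form $Pz$, where $z\ne0$ and $\|z-Pz\|,\|z^*\|\le2k\epsilon$. For $2k\epsilon\le1$, the field norm bounds $|q(z)|$ below by a positive constant. The second term of Eq.~(\ref{eq:band}) is $O(k^2\epsilon^2)$, so $\ell_k>0$ for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
We have $\ell_2\ge\ell_k>0$, so Lemma~\ref{lem:add} applies. Suppose that $N>D$. Choose a nonzero linear functional $\psi$ on the space $W$ of that lemma, and choose $u\in\Delta$ with $2\psi(u^*)>\sup\psi(\Delta^*)$. Then $2iu\notin\Delta$ for every integer $i\ne0$.

With $j=\lceil k/2\rceil$, the translates $S+2iu$ for $0\le i<j$ are therefore disjoint. Their union has density at least $j\rho$. Its differences lie in $\Delta_{2j-1}\subset\Delta_k$, so it is $\ell_k$-separated. Packing balls gives
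\[
j\rho\,\omega_D(\ell_k/2)^D\le1,
\]
which contradicts Eq.~(\ref{eq:test}). Hence $N=D$.

In the proof of Theorem~\ref{thm:two}, the map $P$ is injective on $K^m$. Indeed, $Pz=0$ with $z\neq0$ would place $V$ in the proper rational subspace of $\bar E$ spanned by $z^\perp\cap K^m$. The image of $\bar\cL$ under $P$ lies in $M$, so $m\,[K:\Q]\le N=D$. Thus $K=\Q$ and $m=D$, and $M$ is a lattice on which $Q$ is a multiple of an anisotropic integral form. All the minimal lengths share a positive lower bound, and Theorem~\ref{thm:flow} applies with $n=1$.
\end{proof}

\end{document}
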